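\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ceiling}[1]{\lceil #1 \rceil}
\newcommand{\Floor}[1]{\lfloor #1 \rfloor}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\renewcommand{\vec}{\overline}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A polylogarithmic constant in Rankin's bound \\ for sets without long arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1961, Rankin constructed subsets of $\{1,\dots,N\}$ that have no $k$-term arithmetic progression and have density $2^{-(c_k+o(1))\sqrt[n]{\log N}}$, where $\log=\log_2$, $n=\ceiling{\log k}$, and $c_k=n2^{(n-1)/2}$ has order $\sqrt k\,\log k$. In 2008, O'Bryant sharpened the lower order term. We reduce the leading constant to a power of $\log k$: there is an absolute constant $C$ such that, for each $k\ge3$ and all large $N$, the largest such subset has size
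\[r_k(N)\ge N\,2^{-C(\log k)^4\sqrt[n]{\log N}}.\]
A corresponding bound holds for polynomial progressions. The gain comes from the treatment of carries. Preventing carries along a progression of degree $D$ has cost $D$ bits per digit, and we show that $O(D^2(\log k)^3/k)$ bits suffice.
\end{abstract}

Let $r_k(N)$ be the size of a largest subset of $\{1,\dots,N\}$ with no nonconstant $k$-term arithmetic progression. Write $\log$ and $\exp$ for the logarithm and exponential to base 2, and put $n=\ceiling{\log k}$. Behrend~\cite{Behrend}, for $k=3$, and Rankin~\cite{Rankin}, for general $k$, proved that
\[\frac{r_k(N)}N\ge\exp\Big(-\big(n2^{(n-1)/2}+o(1)\big)\sqrt[n]{\log N}\Big);\]
see also {\L}aba \& Lacey~\cite{LabaLacey}. The $o(1)$ was improved by Elkin~\cite{Elkin} and Green \& Wolf~\cite{GreenWolf} for $k=3$, and by O'Bryant~\cite{OBryant} in general. For $k=3$, Elsholtz, Hunter, Proske \& Sauermann~\cite{EHPS} lowered the leading constant from $2\sqrt2$ to less than $2.667$, and Elsholtz \& Roth~\cite{ElsholtzRoth} to less than $2.607$. For large $k$, the best constant we know of in the literature is still Rankin's, which has order $\sqrt k\,\log k$. Our main theorem removes the power of $k$.

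\begin{corollary}\label{cor}
There is an absolute constant $C$ such that, for every $k\ge3$ and all $N$ sufficiently large in terms of $k$,
\[\frac{r_k(N)}N\ge\exp\Big(-C(\log k)^4\sqrt[n]{\log N}\Big),\qquad n=\ceiling{\log k}.\]
\end{corollary}

Put another way, if a very small density is prescribed, then the value of $\log N$ up to which we can attain it is larger than Rankin's by a factor of at least $k^{(1/2-o(1))\log k}$ as $k\to\infty$.

Upper bounds of the same general shape are now available. Kelley \& Meka~\cite{KelleyMeka} proved $r_3(N)\ll N\exp(-(\log N)^{c})$ for some $c>0$, and Raghavan~\cite{Raghavan} showed that any $c<1/6$ is admissible. For longer progressions see Leng, Sah \& Sawhney~\cite{LSS}; quasipolynomial bounds for every $k$ have recently been announced in~\cite{OpenAI}.

Like Rankin's, our construction passes through polynomial progressions. In the terminology of~\cite{OBryant}, a \emph{$k$-term $D$-progression} is the list of values at $1,\dots,k$ of a nonconstant real polynomial of degree at most $D$, and $r_{k,D}(N)$ is the size of a largest subset of $\{1,\dots,N\}$ containing none. Thus $r_k=r_{k,1}$. For $k>2D$ and $n=\ceiling{\log(k/D)}$, the main theorem of~\cite{OBryant} is
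\begin{equation}\label{equ:old}
\frac{r_{k,D}(N)}N\gg_{k,D}\sqrt[2n]{\log N}\,\exp\Big(-n\,2^{(n-1)/2}D^{(n-1)/n}\sqrt[n]{\log N}\Big).
\end{equation}
We replace the factor $2^{(n-1)/2}$, which has order $\sqrt{k/D}$, by $O(\log^3k)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $D\ge1$ and $k>2D$ be integers, and let $n=\ceiling{\log(k/D)}$. For all $N$ sufficiently large in terms of $k$,
\[\frac{r_{k,D}(N)}N\ge\exp\Big(-n\,\big(CD\log^3k\big)^{(n-1)/n}\sqrt[n]{\log N}\Big).\]
\end{theorem}

This improves the leading term of~\eqref{equ:old} whenever $k/D$ exceeds a suitable constant times $\log^6k$. It does not change the exponent $1/n$, and we claim no improvement for small $k$.

We first recall where the factor $2^{(n-1)/2}$ comes from. Behrend writes an integer as a vector of $d$ digits, and keeps only integers whose digits are small. There are then no carries, so an arithmetic progression of integers becomes a progression of vectors, and this cannot lie on a sphere. Rankin observed that along a $D$-progression of vectors the squared lengths form a $2D$-progression. This reduces the problem for $(D,N)$ to the problem for roughly $(2D,N^{2/d})$, and the reduction can be repeated until the degree is comparable to $k$. Each repetition loses the integers that are discarded to prevent carries, and these losses determine the leading constant.

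Green \& Wolf moved the argument to the torus $\TT^d$, where preventing carries means finding a set in which polynomial sequences modulo 1 lift to polynomial sequences in $\RR^d$. O'Bryant uses a box of volume $2^{-Dd}$. The improvements in~\cite{EHPS,ElsholtzRoth} come from tolerating certain carries when $k=3$. For the related problem of corners in higher dimensions, Hambardzumyan, Pitassi, Sherif, Shirley \& Shraibman~\cite{HPSSS} gained a constant factor over Rankin's constant.

For the task just described, the box is optimal however large $k$ is. If a set contains distinct points $\vec x,\vec y$ with $2^D(\vec x-\vec y)=0$, then $\vec x,\vec y,\vec x,\vec y,\dots$ has degree at most $D$ modulo 1, and its lift is not a polynomial of degree at most $D$. A set with no such pair has volume at most $2^{-Dd}$. We therefore change the task: we ask only that the sequence lift \emph{after multiplication by a fixed integer} $R=R(k,D)$. This suffices for Rankin's reduction, and the size of $R$ is irrelevant.

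We build the required set by cutting the torus into small cells and keeping a random selection. A sequence that visits many cells is unlikely to survive, and this is how we profit from having $k$ terms rather than $D+2$. Most of the work lies in showing that few sequences visit few cells (Lemma~\ref{lem:few}). After about $\log D$ selections, each applied to a further multiple of the sequence, every survivor visits some cell at least $9D$ times. One thin annulus then forces a multiple of the whole sequence to be almost constant (Lemma~\ref{lem:sphere}). The total cost is $O(D^2\log^3k/k)$ bits per dimension. Over the degrees $D=1,2,4,\dots$ in Rankin's induction, the geometric mean of $D^2/k$ is less than 1, while that of $D$ has order $\sqrt k$.

\section{Notation}

We write $[k]=\{1,\dots,k\}$ and $\TT=\RR/\ZZ$. For $u$ in $\RR$ or $\TT$, its fractional part is $\{u\}\in[0,1)$, and $\|u\|$ is its distance from the nearest integer. Vectors carry overlines and have $d$ coordinates. Fractional parts of vectors are taken coordinatewise, and $\|\cdot\|_2$ is the Euclidean norm. Denominators of elements of $\QQ$ and $\QQ/\ZZ$ are taken in lowest terms. We often use that a rational $u$ with denominator at most $X$ and $\|u\|<1/X$ is an integer.

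A \emph{$D$-sequence} is a map $[k]\to\TT$ of the form $t\mapsto P(t)\bmod1$, where $P$ is a real polynomial of degree at most $D$. The coefficients of $P$ may be taken in $[0,1)$. A $D$-sequence in $S\subseteq\TT^d$ is a map $[k]\to S$ whose coordinates are $D$-sequences.

Let $\Delta$ be the forward difference operator. If $x$ is a $D$-sequence, then $\Delta^{D+1}\{x\}$ has integer values, of size at most $2^D\max_{t,t'}|\{x(t)\}-\{x(t')\}|$. Hence
\begin{equation}\label{equ:lift}
\max_{t,t'}|\{x(t)\}-\{x(t')\}|<2^{-D}\ \Longrightarrow\ \{x(t)\}\text{ is a polynomial of degree}\le D.
\end{equation}

For a polynomial $F$, let $|F|_1$ be the sum of the absolute values of its coefficients. If $\deg F\le h$ and $|F(t)|\le\eta$ at $h+1$ points of $[k]$, then Lagrange interpolation gives
\begin{equation}\label{equ:interp}
|F|_1\le(k+1)^h\eta\sum_{i=0}^h\frac1{i!\,(h-i)!}\le2(k+1)^h\eta.
\end{equation}
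The Mahler measure $M$ is multiplicative, is at least 1 on nonzero integer polynomials, and satisfies $M(F)\le|F|_1\le2^{\deg F}M(F)$; see~\cite{Mahler}. Therefore
\begin{equation}\label{equ:mahler}
|F|_1\le2^{\deg F}\,|GF|_1\qquad(F\in\RR[t],\ 0\ne G\in\ZZ[t]).
\end{equation}

The letter $p$ denotes a prime, and $v_p$ is the $p$-adic valuation. For $T\subseteq[k]$ with $|T|\ge2$, let $w_p(T)$ be the mean of $v_p(t-t')$ over pairs of distinct elements of $T$. As in Gallagher's larger sieve~\cite{Gallagher}, factoring the differences gives
\begin{equation}\label{equ:sieve}
\sum_pw_p(T)\log p\le\log k.
\end{equation}

\section{Lemmas}\label{sec:lemmas}

In this section $k\ge200D$, and we set
\[L:=2D,\qquad\Theta:=k^L,\qquad R_0:=(32L)!.\]
Note that $\Theta\ge100L$, $\Theta\ge100^L$ and $R_0\le\Theta^{32}$. The numerical constants have not been optimized.

An \emph{approximant} is a rational function $f=Q/E$, where $E,Q\in\ZZ[t]$ are coprime over $\QQ$, the polynomial $E$ has no zero in $[k]$, and
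\[\deg E\le L,\qquad\deg Q\le L+\deg E,\qquad|E|_1\le\Theta^7.\]
Its values on $[k]$ have denominators at most $\Theta^8$. Let $\cF$ be the set of approximants that also have $|Q|_1\le\Theta^8$. Counting coefficients gives $|\cF|\le(2\Theta^8+1)^{3L+2}\le\Theta^{45L}$.

The first lemma uses Dirichlet's principle to turn an approximate congruence into an equation. This device is familiar from work on points of curves in small boxes, such as~\cite{Chang}.

\begin{lemma}[Nearly integral polynomials are nearly rational functions]\label{lem:approx}
Let $T\subseteq[k]$ with $|T|\ge2L+1$, and let $0\le\eta\le\Theta^{-21}$. Suppose that $P\in\RR[t]$ has degree at most $L$ and $\|P(t)\|\le\eta$ on $T$. Then there is an approximant $f$ such that $|P(t)-f(t)|\le\Theta^{12}\eta$ on $[k]$, and $f(t)$ is the integer nearest to $P(t)$ for $t\in T$. If the coefficients of $P$ lie in $[0,1)$, then $f\in\cF$.
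\end{lemma}

\begin{proof}
There are $\Theta^{6L+6}$ polynomials of degree at most $L$ with coefficients in $\{0,\dots,\Theta^6-1\}$. Multiply each by $P$, and sort the $2L+1$ coefficients of the product, modulo 1, into $\Theta^{6L+3}$ boxes of side $\Theta^{-3}$. Two products fall in the same box. Subtracting them, we obtain $E_0,Q_0\in\ZZ[t]$ such that
\begin{itemize}
\item $E_0\ne0$ has degree at most $L$ and coefficients of size less than $\Theta^6$;
\item $F_0:=E_0P-Q_0$ has degree at most $2L$ and coefficients of size less than $\Theta^{-3}$.
\end{itemize}
On $[k]$ we have $|E_0(t)|\le2\Theta^7$ and $|F_0(t)|\le2/\Theta$.

For $t\in T$, let $z(t)$ be the integer nearest to $P(t)$. The integer
\[E_0(t)z(t)-Q_0(t)=F_0(t)-E_0(t)\big(P(t)-z(t)\big)\]
has size less than 1, so it is zero. Thus $|F_0(t)|\le2\Theta^7\eta$ on $T$, and~\eqref{equ:interp} gives $|F_0|_1\le5\Theta^9\eta$.

Let $G$ be a primitive integer polynomial that is a greatest common divisor of $E_0$ and $Q_0$ over $\QQ$. By Gauss's lemma, $E:=E_0/G$ and $Q:=Q_0/G$ have integer coefficients. With $F:=EP-Q=F_0/G$, inequality~\eqref{equ:mahler} gives
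\[|E|_1\le2^L(L+1)\Theta^6\le\Theta^7,\qquad|F|_1\le4^L\cdot5\Theta^9\eta\le\Theta^{10}\eta.\]
Since $|F|_1<1$, we have $\deg Q\le L+\deg E$. On $[k]$ we have $|F(t)|\le\Theta^{12}\eta<1$, so a zero of $E$ in $[k]$ would also be a zero of $Q$, contrary to coprimality. Hence $f=Q/E$ is an approximant, and $|P-f|=|F/E|\le\Theta^{12}\eta$ on $[k]$. On $T$ we get $|f-z|<\Theta^{-8}$, so $f=z$ there. Finally, if the coefficients of $P$ lie in $[0,1)$, then $|Q|_1\le(L+1)\Theta^7+1\le\Theta^8$.
\end{proof}

The next lemma is a version of the known bounds for small roots of polynomial congruences; compare Konyagin \& Steger~\cite{KonyaginSteger} and Coppersmith~\cite{Coppersmith}. We need it one prime at a time.

\begin{lemma}[Many integer values force a small denominator]\label{lem:denominator}
Let $h\ge1$, and let $T\subseteq[k]$ with $|T|\ge2h$. Suppose that $F\in\QQ[t]$ has degree at most $h$ and takes integer values on $T$. Then the least common denominator $q$ of its coefficients satisfies $v_p(q)\le2h\,w_p(T)$ for every $p$. In particular, $q\le k^{2h}$.
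\end{lemma}

\begin{proof}
Let $p\mid q$. By averaging, some $U\subseteq T$ with $|U|=2h$ has $w_p(U)\le w_p(T)$. The integer polynomial $G=qF$ is nonzero modulo $p$, so $G,tG,\dots,t^{h-1}G$ are linearly independent modulo $p$. Add $h$ monomials to obtain a basis, modulo $p$, of the polynomials of degree less than $2h$. The matrix of values of these $2h$ polynomials on $U$ is their coefficient matrix times a Vandermonde matrix, so its determinant has valuation $\binom{2h}2w_p(U)$. It also has $h$ rows divisible by $q$. Hence $h\,v_p(q)\le h(2h-1)w_p(U)$. The last assertion follows from~\eqref{equ:sieve}.
\end{proof}

To show that an approximant has no poles we use a Hankel determinant, as in the classical rationality criteria of Kronecker and Borel.

\begin{lemma}[Poles force large denominators]\label{lem:poles}
Let $f=Q/E$ be an approximant and let $e=\deg E$. Suppose that $|f-P|\le\Theta^{-30}$ on $[k]$ for some $P\in\RR[t]$ of degree at most $L$. Suppose also that, for some positive integer $c\le\Theta^7$, the number $cf(t)$ has denominator at most $k^{2e}$ for at least $k/2$ values of $t\in[k]$. Then $e=0$.
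\end{lemma}

\begin{proof}
Assume $e\ge1$. Split $[k]$ into $\Floor{k/(6L)}$ intervals, each with at most $12L$ elements. One of them contains at least $3L$ of the values of $t$ in the hypothesis. Let $U$ consist of $L+2e$ of these, and for a function $g$ on $U$ put
\[\Lambda(g):=\sum_{t\in U}\frac{(12L)!}{\prod_{t'\in U\setminus\{t\}}(t-t')}\;g(t).\]
Each product divides $i!\,j!$ for some $i+j<12L$, so the weights are integers of size at most $\Theta^{12}$. If $g$ is a polynomial of degree less than $|U|$, then $\Lambda(g)$ is $(12L)!$ times its coefficient of $t^{|U|-1}$.

Consider the matrix $H=\big(\Lambda(t^{i+j}cf)\big)_{0\le i,j<e}$. Since $\Lambda(t^{i+j}P)=0$, each entry has size at most $3L\,\Theta^{12+2+7-30}$. Therefore
\[|\det H|\le(3L^2\Theta^{-9})^e<\Theta^{-6e}.\]
By the Cauchy--Binet formula, $\det H$ is an integer combination of the products $\prod_{t\in I}cf(t)$ over $e$-element subsets $I$ of $U$. Its denominator is thus at most $k^{2e|U|}\le\Theta^{6e}$, and so $\det H=0$.

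Consequently there is a nonzero $E'\in\QQ[t]$ of degree less than $e$ with $\Lambda(t^iE'f)=0$ for $0\le i<e$. Let $Q'$ be the polynomial of degree less than $|U|$ that agrees with $E'f$ on $U$. Taking $i=0,1,\dots,e-1$ in turn shows that $\deg Q'<L+e$. Now $E'Q-EQ'$ vanishes on $U$ and has degree less than $L+2e$, so it is zero. By coprimality $E$ divides $E'$, which is impossible.
\end{proof}

For the next two lemmas, fix an integer $b$ with $1\le b\le D$, and a partition $\Pi$ of $[k]$ into $m\le k/(4b)$ classes. We make two auxiliary choices.

First, choose a maximal family of disjoint $2b$-element sets, each contained in a class, and call these sets \emph{blocks}. Each class has fewer than $2b$ uncovered points. So the blocks cover more than $k/2$ points, and there are more than $m$ of them.

Second, choose a union $T_0$ of at most $L/b$ classes with $|T_0|\ge2L+1$. The $\ceiling{(2L+1)/(4b)}$ largest classes will do, or all the classes if there are fewer than that.

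Let $\cG$ be the group of maps $[k]\to\TT$ that are constant on each class, vanish on $T_0$, and have the form $F\bmod1$ with $F\in\QQ[t]$ of degree at most $L$.

\begin{lemma}[There is little torsion]\label{lem:torsion}
We have $\log|R_0\cG|\le8L^2(\log k)^2/b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:denominator} applied to $T_0$, the group $\cG$ is finite and its elements have order at most $\Theta^2$. As it embeds in $\TT^m$, it is a product of cyclic groups of orders $q_1,\dots,q_m\le\Theta^2$ with $q_{j+1}\mid q_j$. Let $W_p$ be the mean of $w_p(B)$ over all blocks $B$.

Fix a prime $p$ and an integer $j$ with $L/b\le j<m$. Let $U$ be the union of $j$ distinct blocks chosen uniformly at random, so that $|U|\ge2L$. Choose distinct $t,t'\in U$ at random. They lie in the same block with probability at most $1/j$, and in that case the mean of $v_p(t-t')$ is $W_p$. Otherwise, given $t$, the point $t'$ is uniform on a set of at least $k/2-2b\ge k/4$ points, while
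\[\sum_{t'\in[k]\setminus\{t\}}v_p(t-t')\le\sum_{a\ge1}\frac k{p^a}\le\frac{2k}p.\]
We may therefore fix $U$ with $w_p(U)\le W_p/j+8/p$.

Let $\cG_p$ be the Sylow $p$-subgroup of $\cG$, and let $\cH$ consist of its elements that vanish on $U$. By Lemma~\ref{lem:denominator}, $\cH$ has exponent $p^a$ with $a\le2Lw_p(U)$. The finite group $\cG_p/\cH$ embeds in $\TT^j$, so it is generated by $j$ elements. The same then holds for its quotient $p^a\cG_p$. It follows that
\[v_p(q_{j+1})\le a\le\frac{2LW_p}j+\frac{16L}p.\]
If $v_p(q_{j+1})\le32L/p$, then $v_p(q_{j+1})\le v_p(R_0)$. If not, the display gives $v_p(q_{j+1})\le4LW_p/j$. Summing over $p$ with~\eqref{equ:sieve}, we find that
\[\log\frac{q_{j+1}}{\gcd(q_{j+1},R_0)}\le\frac{4L\log k}j.\]
Using the bound $\Theta^2$ for the first $\ceiling{L/b}$ cyclic factors, we conclude that
\[\log|R_0\cG|\le\frac{4L^2\log k}b+4L\log k\sum_{j=2}^k\frac1j\le\frac{8L^2\log^2k}b.\qedhere\]
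\end{proof}

\begin{lemma}[Few sequences take few values]\label{lem:few}
Let $0<\delta\le\Theta^{-50}$. There is a set $\cN$ of maps $[k]\to\TT$, with
\[\log|\cN|\le\frac Lb\Big(\log\frac2\delta+53L\log^2k\Big),\]
that has the following property. If $x$ is a $D$-sequence with $\|x(t)-x(t')\|\le\delta$ whenever $t,t'$ lie in the same class of $\Pi$, then some $y\in\cN$ satisfies $\|R_0x(t)-y(t)\|\le\Theta^{45}\delta$ for all $t\in[k]$.
\end{lemma}

\begin{proof}
The plan is as follows. Once its values on $T_0$ are known, $x$ is determined up to an approximant. We pack $b$ of these approximants into one by forming $\tau_0+t\tau_1+\dots+t^{b-1}\tau_{b-1}$, and show that the summands can be recovered modulo $\cG$. This replaces the count $|\cF|$ by its $b$-th root.

Choose a point in each class contained in $T_0$, and sort the sequences $x$ of the lemma by the values of $\Floor{\{x(t)\}/\delta}$ at these points. There are at most $(2/\delta)^{L/b}$ sorts. Fix a representative $x_0$ of each. If $x$ has the same sort as $x_0$, then $x-x_0=P\bmod1$, where $\deg P\le D$, $\|P\|\le3\delta$ on $T_0$, and $\|P(t)-P(t')\|\le2\delta$ within classes. Let $\tau$ be the reduction modulo 1 of the approximant given by Lemma~\ref{lem:approx}. It vanishes on $T_0$, and
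\begin{equation}\label{equ:tau}
\|P(t)-\tau(t)\|\le3\Theta^{12}\delta\qquad(t\in[k]).
\end{equation}
Within a class, $\|\tau(t)-\tau(t')\|\le8\Theta^{12}\delta<\Theta^{-16}$, so $\tau$ is constant on each class. Let $\cY$ be the set of all $\tau$ that arise, and let $\cN$ consist of the maps $R_0x_0+R_0\tau$ with $x_0$ a representative and $\tau\in\cY$. By~\eqref{equ:tau}, $\cN$ has the approximation property. It remains to bound $|R_0\cY|$.

\medskip\noindent\emph{Claim 1. Let $1\le r\le L$, let $\tau_1,\dots,\tau_r\in\cY$, and let each of $g_1,\dots,g_r$ have the form $\pm t^a$ with $0\le a\le D$. Then $\sum g_i\tau_i=f\bmod1$ for some $f\in\cF$ that is within $\Theta^{-30}$, on $[k]$, of a real polynomial of degree at most $L$.}

Let $P_i$ be a polynomial from which $\tau_i$ arose. Let $P^*$ be $\sum g_iP_i$ with its coefficients reduced modulo 1. It has degree at most $L$. Since $3Lk^D\le\Theta$, we have $\|P^*\|\le\Theta\delta$ on $T_0$, and $\|P^*-\sum g_i\tau_i\|\le\Theta^{13}\delta$ on $[k]$. Lemma~\ref{lem:approx} provides $f\in\cF$ with $|P^*-f|\le\Theta^{13}\delta\le\Theta^{-37}$ on $[k]$. Thus $\|f-\sum g_i\tau_i\|\le2\Theta^{-37}$. By induction on $r$, the sum of the first $r-1$ terms has values with denominators at most $\Theta^8$. So the values of $f-\sum g_i\tau_i$ have denominators at most $\Theta^{24}$, and they must be zero modulo 1.

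\medskip\noindent\emph{Claim 2. If $\tau,\tau'\in\cY$, and the value of $\tau-\tau'$ on each block has denominator at most $k^{2b}$, then $\tau-\tau'\in\cG$.}

By Claim 1, write $\tau-\tau'=f\bmod1$ with $f=Q/E$. It suffices to prove that $e=\deg E$ is zero, so suppose $e\ge1$. Write $E=cE_1$, with $E_1$ primitive and $1\le c\le\Theta^7$. On any block, $cf=Q/E_1$ is constant modulo 1; let $q$ be its denominator there. If $e\ge b$, then $q\le k^{2e}$ by hypothesis. If $e<b$, note that $q$ divides $E_1(t)$ at all $2b$ points of the block, so Lemma~\ref{lem:denominator}, applied to $E_1/q$, again gives $q\le k^{2e}$. The blocks cover more than $k/2$ points, and this contradicts Lemma~\ref{lem:poles}.

\medskip
Now let $\cY'\subseteq\cY$ contain one element of each coset of $\cG$ that meets $\cY$. We show that the map
\[(\tau_0,\dots,\tau_{b-1})\mapsto\sum_{i=0}^{b-1}t^i\tau_i\]
is injective on $(\cY')^b$. Suppose that $\sum t^i(\tau_i-\tau_i')=0$. On a given block, represent the value of $\tau_i-\tau'_i$ by $u_i\in\QQ$. Then $\sum u_it^i$ is an integer at $2b$ points, so by Lemma~\ref{lem:denominator} every $u_i$ has denominator at most $k^{2b}$. Claim 2 gives $\tau_i-\tau_i'\in\cG$, and hence $\tau_i=\tau_i'$.

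By Claim 1, the image of this map has at most $|\cF|\le\Theta^{45L}$ elements. Therefore
\[|R_0\cY|\le|\cY'|\,|R_0\cG|\le\Theta^{45L/b}\,|R_0\cG|,\]
and Lemma~\ref{lem:torsion} completes the proof.
\end{proof}

The last lemma plays the role of O'Bryant's lemma on polynomials that stay near a sphere~\cite{OBryant}. Here the curve near the sphere is a rational function, and we control its polynomial part.

\begin{lemma}[A thin annulus makes a multiple almost constant]\label{lem:sphere}
There is a positive integer $R_1=R_1(k,D)$ such that the following holds for all $d$ sufficiently large in terms of $k$. Let $\vec P=(P_1,\dots,P_d)$ be a real polynomial of degree at most $L$, and let $T\subseteq[k]$ with $|T|\ge4L+1$. Suppose that the vectors $\{\vec P(t)\}$, $t\in T$, lie in $[0,\Theta^{-25}]^d$, and that their squared lengths lie in an interval $[\rho,\rho+2^{-\sqrt d}]$. Then
\[\|R_1P_l(t)-R_1P_l(t')\|<1/\Theta\qquad(l\in[d],\ t,t'\in[k]).\]
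\end{lemma}

\begin{proof}
Reduce the coefficients of $\vec P$ modulo 1. Lemma~\ref{lem:approx} gives $f_l=Q_l/E_l\in\cF$ with $\{P_l\}=P_l-f_l$ on $T$. Let $E$ be the monic least common multiple of $E_1,\dots,E_d$, and let $e=\deg E$.

We first show that $e\le L$. If not, select indices one at a time, each raising the degree of the least common multiple, until that degree exceeds $L$. This gives a set $I$ of at most $L+1$ indices for which the least common multiple $E_I$ has degree in $(L,2L]$. Consider $f=\sum_{l\in I}\lambda_lf_l$. At a complex root $\theta$ of $E_I$ of multiplicity $a$, the coefficient of $(t-\theta)^{-a}$ in $f$ is a nonzero linear form in $(\lambda_l)$. A product of at most $2L$ nonzero linear forms cannot vanish on all of $\{0,\dots,2L\}^I$. So we may choose the $\lambda_l$ in this range such that $f$ has reduced denominator $E_I$. Its numerator has degree at most $3L$.

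On $T$, the polynomial $\sum\lambda_lP_l$ is within $2L(L+1)\Theta^{-25}\le\Theta^{-21}$ of the integer $f(t)$. By Lemma~\ref{lem:approx}, some approximant agrees with $f$ on $T$. Cross-multiplying gives a polynomial of degree at most $4L$ that vanishes on $T$, so $f$ equals this approximant. That contradicts $\deg E_I>L$.

In the rest of the proof, implied constants depend only on $k$ and $D$. This is legitimate because $\cF$ is finite, so $E$ ranges over a finite set independent of $d$. Define the vector polynomial
\[\vec F(t)=\sum_{i=0}^{L+e}\vec F_i\,t^i:=E(t)\big(\vec P(t)-\vec f(t)\big).\]
Its coefficients satisfy $\|\vec F_i\|_2=O(\sqrt d)$. The polynomial $\|\vec F(t)\|_2^2-\rho E(t)^2$ has degree at most $4L$ and is $O(2^{-\sqrt d})$ on $T$. By~\eqref{equ:interp}, its coefficients are $O(2^{-\sqrt d})$. For $i>e$, the coefficient of $t^{2i}$ does not involve $\rho$, and it yields
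\[\|\vec F_i\|_2^2=O\Big(2^{-\sqrt d}+\sqrt d\sum_{j>i}\|\vec F_j\|_2\Big).\]
By downward induction, $\|\vec F_i\|_2$ tends to zero faster than any power of $d$ for each $i>e$, uniformly in $\vec P$ and $T$.

Let $g_l\in\QQ[t]$ be the polynomial part of $f_l$. Then $P_l-g_l$ is the quotient when the $l$-th coordinate of $\vec F$ is divided by $E$. Its nonconstant coefficients are bounded linear combinations of the $l$-th coordinates of the $\vec F_i$ with $i>e$, so they tend to zero uniformly. It now suffices to choose $R_1$ to clear the denominators of the polynomial parts of all members of $\cF$.
\end{proof}

\section{A lifting step and an inductive step}

Put
\[\gamma(k,D):=\frac{CD^2\log^3k}k,\]
where $C$ is a sufficiently large absolute constant.

\begin{proposition}[Lifting Step]\label{prop:lift}
Let $k>2D$. There is a positive integer $R=R(k,D)$ such that, for all sufficiently large $d$, some measurable $S\subseteq\TT^d$ with $\vol S\ge2^{-\gamma(k,D)d}$ has the following property. For every $D$-sequence $\vec x$ in $S$, the map $t\mapsto\{R\vec x(t)\}$ agrees on $[k]$ with a real polynomial of degree at most $D$.
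\end{proposition}

\begin{proposition}[Inductive Step]\label{prop:induct}
Let $k>2D$, and let $d$ be sufficiently large in terms of $k$. If $[N^{1/d},2N^{1/d}]$ contains at least $d$ primes, then
\[\frac{r_{k,D}(N)}N\ge\frac12\,2^{-\gamma(k,D)d}\,\frac{r_{k,2D}(N_0)}{N_0},\qquad\text{where }N_0:=\ceiling{4dN^{2/d}}.\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:lift}}

If $k<200D$, take $R=1$ and $S=[0,2^{-D})^d$. This works by~\eqref{equ:lift}, and $D\le\gamma(k,D)$ provided $C\ge200$.

From now on $k\ge200D$, and we use the notation of Section~\ref{sec:lemmas}. Set $s:=\ceiling{\log D}$ and $R:=R_1R_0^s$, and for $0\le i\le s$ set
\[M_i:=\Theta^{50(s-i+1)},\qquad m_i:=\frac k{9\cdot2^i}.\]
Note that $s+1\le\log k$ and $m_i>10$. The \emph{$i$-cell} of $x\in\TT$ is the integer $\Floor{M_i\{R_0^ix\}}$, and the $i$-cell of a point of $\TT^d$ is the vector of $i$-cells of its coordinates. To keep away from the boundaries of cells, define
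\[\Omega:=\big\{x\in\TT\colon\ \|Rx\|\ge k^{-2},\text{ and }\|M_iR_0^ix\|\ge k^{-2}\text{ for }0\le i\le s\big\}.\]
The measure of $\Omega$ is at least $1-2(s+2)/k^2\ge2^{-1/k}$. For $x,x'\in\Omega$,
\begin{equation}\label{equ:samecell}
\|R_0^i(x-x')\|<\frac1{k^2M_i}\ \Longrightarrow\ x\text{ and }x'\text{ have the same $i$-cell}.
\end{equation}

The \emph{$i$-pattern} of a $D$-sequence is the ordered list of the $i$-cells of its $k$ terms. Call a $D$-sequence in $\Omega^d$ \emph{$i$-tame} if its $i$-pattern has at most $m_i$ distinct entries. By convention, every $D$-sequence in $\Omega^d$ is $(-1)$-tame.

\medskip\noindent\emph{Claim. For $0\le i\le s$, the $(i-1)$-tame sequences have at most $k^k2^{H_id}$ different $i$-patterns, where $H_i:=C_12^{-i}D^2\log^2k$ and $C_1$ is absolute.}

For $i=0$, take the coefficients of each coordinate in $[0,1)$ and round them down to multiples of $1/(\Theta^2M_0)$. Since $(D+1)k^D/\Theta^2<k^{-2}$, these roundings determine the $0$-pattern, by~\eqref{equ:samecell}. There are $(\Theta^2M_0)^{D+1}=\exp(O(D^2\log^2k))$ roundings for each coordinate.

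For $i\ge1$, partition $[k]$ according to the $(i-1)$-cell of $\vec x(t)$. There are at most $k^k$ possible partitions; fix one. With $b=2^{i-1}\le D$, it has at most $m_{i-1}\le k/(4b)$ classes. Lemma~\ref{lem:few}, with $\delta=1/M_{i-1}$, applies to every coordinate of $R_0^{i-1}\vec x$. It assigns to that coordinate a member of a set $\cN$, and $\log|\cN|=O(D^2\log^2k/b)$ because $\log M_{i-1}=O(D\log^2k)$. Since
\[\frac{2\Theta^{45}}{M_{i-1}}=\frac2{\Theta^5M_i}<\frac1{k^2M_i},\]
these $d$ members of $\cN$ determine the $i$-pattern, again by~\eqref{equ:samecell}. This proves the claim.

\medskip
We now construct sets $\Omega^d=S_{-1}\supseteq S_0\supseteq\dots\supseteq S_s$ such that every $D$-sequence in $S_i$ is $i$-tame. Given $S_{i-1}$, keep each vector in $\{0,\dots,M_i-1\}^d$ independently with probability
\[\pi:=\exp(-2H_id/m_i)=\exp\big(-18C_1dD^2(\log k)^2/k\big),\]
and let $S_i$ consist of the points of $S_{i-1}$ whose $i$-cell is kept. Among the patterns counted in the claim, let $Z$ be the number that have more than $m_i$ distinct entries, all of them kept. As $m_i>10$, for large $d$ we have
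\[\mathbb E[Z]\le k^k2^{H_id}\pi^{m_i}=k^k2^{-H_id}\le\pi/2.\]
The expected value of $\vol S_i/\vol S_{i-1}$ is $\pi$, so some outcome has
\[\frac{\vol S_i}{\vol S_{i-1}}-Z\ge\frac\pi2.\]
The ratio is at most 1, so in this outcome $Z=0$. Thus every $D$-sequence in $S_i$ is $i$-tame, and $\vol S_i\ge(\pi/2)\vol S_{i-1}$.

Finally we intersect with an annulus. For $\vec x\in\TT^d$, put
\[\vec u(\vec x):=\{M_sR_0^s\vec x\}/M_s\in[0,\Theta^{-50})^d.\]
Cover $[0,d)$ by $\ceiling{d2^{\sqrt d}}$ intervals of length $2^{-\sqrt d}$. Let $S$ be the set of $\vec x\in S_s$ for which $\|\vec u(\vec x)\|_2^2$ lies in one of these intervals, chosen to maximize the volume. For large $d$,
\[\vol S\ge\frac{2^{-d/k}(\pi/2)^{s+1}}{\ceiling{d2^{\sqrt d}}}\ge2^{-\gamma(k,D)d},\]
provided that $C\ge18C_1+2$.

Let $\vec x$ be a $D$-sequence in $S$. It is $s$-tame, so it has the same $s$-cell $\vec c$ on a set $T$ of at least $k/m_s\ge9D\ge4L+1$ points. Write $R_0^s\vec x(t)-\vec c/M_s=\vec P(t)\bmod1$, with $\deg\vec P\le D$. For $t\in T$ we have $\{\vec P(t)\}=\vec u(\vec x(t))$. Lemma~\ref{lem:sphere} therefore shows that every coordinate $x_l$ satisfies
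\[\|Rx_l(t)-Rx_l(t')\|<1/\Theta\qquad(t,t'\in[k]).\]
By the definition of $\Omega$, we have $\|Rx_l(t)\|\ge k^{-2}\ge1/\Theta$. So the fractional parts $\{Rx_l(t)\}$ also differ by less than $1/\Theta<2^{-D}$, and~\eqref{equ:lift} finishes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:induct}}

This is Rankin's reduction, with digits supplied by the Chinese remainder theorem as in~\cite{EHPS}. Take $R$ and $S$ from Proposition~\ref{prop:lift}. Choose distinct primes $p_1,\dots,p_d$ in $[N^{1/d},2N^{1/d}]$, and set $\omega_l=1/(Rp_l)$. By averaging, there is $\vec\alpha\in[0,1)^d$ for which
\[B:=\{a\in[N]\colon a\,\vec\omega+\vec\alpha\bmod1\in S\}\]
has at least $N\vol S$ elements. Let $y_l(a)\in\{0,\dots,p_l-1\}$ be the remainder of $a+\Floor{Rp_l\alpha_l}$ modulo $p_l$. Then $a\mapsto\vec y(a)$ is injective on $[N]$, we have $\|\vec y(a)\|_2^2<N_0$, and
\begin{equation}\label{equ:digits}
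y_l(a)=p_l\{R(a\omega_l+\alpha_l)\}-\{Rp_l\alpha_l\}.
\end{equation}

Let $A_0\subseteq[N_0]$ be a largest set with no $k$-term $2D$-progression. For each integer $z$ with $-N_0<z\le N_0$, put
\[A(z):=\{a\in B\colon\|\vec y(a)\|_2^2+z\in A_0\}.\]
Each element of $B$ lies in exactly $|A_0|$ of these sets, so some $z$ has $|A(z)|\ge|B|\,|A_0|/(2N_0)$.

Suppose that $a_1,\dots,a_k$ is a $D$-progression in $A(z)$. Then $a_t\vec\omega+\vec\alpha\bmod1$ is a $D$-sequence in $S$. By~\eqref{equ:digits} and Proposition~\ref{prop:lift}, $\vec y(a_t)$ is a polynomial in $t$ of degree at most $D$. It is nonconstant because $\vec y$ is injective. Hence $\|\vec y(a_t)\|_2^2+z$ is a nonconstant polynomial of degree at most $2D$ whose values on $[k]$ lie in $A_0$. This contradicts the choice of $A_0$, and so $r_{k,D}(N)\ge|A(z)|$. \qed

\section{Proof of Theorem~\ref{thm:main}}

For any $k>D$, let $n=\ceiling{\log(k/D)}$ and define
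\[\Gamma(k,D):=\prod_{j=0}^{n-2}2\gamma(k,2^jD).\]
We prove by induction on $n$ that, as $N\to\infty$,
\begin{equation}\label{equ:general}
\log\frac N{r_{k,D}(N)}\le(n+o(1))\sqrt[n]{\Gamma(k,D)\log N}.
\end{equation}
When $n=1$ the product is empty, and~\eqref{equ:general} follows from $r_{k,D}(N)\ge1$.

Let $n\ge2$, so that $k>2D$. Write $\gamma=\gamma(k,D)$, and set
\[X:=\sqrt[n]{\Gamma(k,D)\log N},\qquad d:=\ceiling{X/\gamma}.\]
Then $\log(N^{1/d})$ has order $(\log N)^{1-1/n}$, while $\log d=O(\log\log N)$. By the prime number theorem, Proposition~\ref{prop:induct} applies for large $N$, and $\log N_0=(2+o(1))\gamma(\log N)/X$. Since $\Gamma(k,D)=2\gamma\,\Gamma(k,2D)$, this gives
\[\Gamma(k,2D)\log N_0=(1+o(1))X^{n-1}.\]
The inductive hypothesis for $(k,2D)$ now yields
\[\log\frac N{r_{k,D}(N)}\le1+\gamma d+(n-1+o(1))X=(n+o(1))X,\]
which is~\eqref{equ:general}.

It remains to evaluate the product. For $n\ge2$, using $2^{n-1}D<k$, we have
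\begin{align*}
\Gamma(k,D)&=\Big(\frac{2CD^2\log^3k}k\Big)^{n-1}\,2^{(n-1)(n-2)}\\
&=\Big(\frac{2^{n-1}D}k\cdot CD\log^3k\Big)^{n-1}<\big(CD\log^3k\big)^{n-1}.
\end{align*}
The strict inequality absorbs the $o(1)$ in~\eqref{equ:general}, and Theorem~\ref{thm:main} follows. Corollary~\ref{cor} is the case $D=1$, with a larger constant, since $n\le2\log k$. \qed

\section{Further Thoughts}

The main open question is whether the exponent $1/\ceiling{\log k}$ can be lowered for some $k$. We have not been able to decide this. The exponent reflects the doubling of the degree at each step, which our argument leaves unchanged.

The derivation of~\eqref{equ:general} applies to any function $\gamma$ for which Proposition~\ref{prop:lift} holds. The box gives $\gamma(k,D)=D$, and with it the leading term of~\eqref{equ:old}. A bound $\gamma(k,D)=O(D^{2-c}/k)$ with $c>0$ would make the constant in Corollary~\ref{cor} tend to zero as a power of $k$. We do not know whether such a bound holds. Of the three logarithms in our $\gamma$, one comes from $\log\Theta$, one from the number of random selections, and one from the precision lost between selections. A version of Lemma~\ref{lem:few} with no multiplier and no loss of precision would allow a single selection, and so a smaller power of $\log k$.

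\end{document}
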